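# Opacity dependence of elliptic flow: analytic results at the dilute and opaque ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyond first order in the opacity $\hat\gamma$, the elliptic flow of boost-invariant conformal kinetic theory has been known only numerically. We determine its behaviour analytically at both ends of the opacity range. For a Gaussian profile, the opacity expansion ends at second order: the next term scales as $\hat\gamma^{9/4}/\ln^{7/4}(1/\hat\gamma)$, with a negative coefficient. Large opacities are described by an expansion in $\hat\gamma^{-8/9}$. For a deformed Gubser profile, we obtain its first two terms for every harmonic, and find $v_2/\epsilon_2=0.816\,[1-1.9\,\hat\gamma^{-8/9}+\dots]$. We also derive the error of switching from kinetic theory to fluid dynamics and show how to remove its leading part.

**Introduction.** Azimuthal anisotropies $v_n$ are observed in hadronic collisions of all sizes, and kinetic theory can describe them in one framework. Kurkela, Wiedemann and Wu [1] computed $v_2/\epsilon_2$ numerically as a function of a single opacity $\hat\gamma$. Their curve starts along the single-hit line $0.212\,\hat\gamma$ [2] and rises slowly towards the ideal-fluid value $0.51$. They also found that hybrids of kinetic theory and fluid dynamics can misjudge the shear viscosity by a factor of two.

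The calculation has been extended to other harmonics, profiles and collision kernels [3–7]. Ambruș, Schlichting and Werthmann [5,6] showed that the opaque limit is an ideal fluid whose profile has been altered by early longitudinal cooling. Beyond first order in $\hat\gamma$, these determinations of the flow response are numerical, and the approach to the limit is often parametrized as linear in a Knudsen number [8]. On the fluid side, perturbations of Gubser flow [9] are known in closed form without viscosity [10]. Viscous perturbations have been treated numerically or in early-time and short-wavelength approximations [10–13].

Here, we obtain three results for the kinetic theory of Ref. [1]:

1. The leading non-analytic term of the Gaussian curve at small opacity, Eq. (8).
2. The large-opacity expansion for smooth profiles, Eq. (12), with explicit coefficients for all harmonics of a deformed Gubser profile, Eqs. (22)–(24).
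3. The error of hybrid simulations at large opacity, Eq. (25).

The method is that of matched asymptotic expansions. We estimate the neglected terms by power counting and do not prove existence theorems for the kinetic equation.

**Kinetic transport: model and observable.** The energy-weighted distribution $F(\tau,\vec x,v_z,\phi)$ obeys

$$
\Big[\partial_\tau+\vec v_\perp\!\cdot\partial_{\vec x}-\frac{v_z(1-v_z^2)}{\tau}\partial_{v_z}+\frac{4v_z^2}{\tau}\Big]F=\hat\gamma\,\varepsilon^{1/4}(-u\cdot v)(F_{\rm iso}-F).\tag{1}
$$

Here $F_{\rm iso}=\varepsilon/(u\cdot v)^4$, and $\varepsilon,u^\mu$ are the Landau energy density and velocity of $T^{\mu\nu}=\int\frac{d\Omega}{4\pi}v^\mu v^\nu F$. We use units $R=\varepsilon_0\tau_0=1$, so that $\eta/(sT)=1/(5\hat\gamma\varepsilon^{1/4})$.

The initial condition is $\tau F\to2\delta(v_z)f(\vec x)$ as $\tau\to0$. To linear order in $\epsilon_2$, the profile of Ref. [1] is

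$$
f=\exp[-r^2(1+\epsilon_2\cos2\theta)].\tag{2}
$$

The flow harmonics are $v_n=V_n/V_0$, where $V_n$ is the late-time limit of $\tau\int d^2x\int\frac{d\Omega}{4\pi}v_\perp e^{in\phi}F$. Free streaming conserves this integral, so for $n\geq1$

$$
V_n=\hat\gamma\int\tau\,d\tau\,d^2x\;Q_n[F],\qquad
Q_n=\varepsilon^{1/4}\!\int\!\frac{d\Omega}{4\pi}\,v_\perp e^{in\phi}(-u\cdot v)(F_{\rm iso}-F).\tag{3}
$$

**Kinetic transport: the dilute end.** Write $F=F_0+\hat\gamma F_1+\dots$, where $F_0=2\delta(v_z)f(\vec x-\tau\vec v_\perp)/\tau$ and $f$ is given by (2). Optical depths are $O(\hat\gamma)$, so using $F_0+\hat\gamma F_1$ in (3) gives $V_2$ up to $O(\hat\gamma^3)$.

The functional $Q_2$ is homogeneous of degree $5/4$. Its Taylor terms about $F_0$ therefore scale as $F_0^{5/4}$, $F_0^{1/4}F_1$ and $F_0^{-3/4}F_1^2$. The first two are integrable, but the third is not. Free streaming leaves a hollow behind the outgoing shell, where $F_0\sim e^{-w^2}$ with $w=\tau-r$, while $F_1$ falls only as a power of $w$. We must treat this hollow without expanding.

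We first find $F_1$ at $w\gg1$. Between collisions, $\xi=\tau|v_z|/v_\perp$ is conserved. A particle emitted at time $\tau'\sim1$ with $\xi\gg1$ leaves almost along the beam, with $v_\perp\simeq\tau'/\xi$. Summing the gain term of (1) over both beam directions gives

$$
\frac{dE_\perp}{d\eta_s\,d\xi\,d\phi}\simeq\frac{\hat\gamma\,\mathcal N}{4\xi^4},\qquad
\mathcal N=\frac2\pi\int d\tau\,d^2x\;\frac{\tau^4\,\varepsilon_{\rm fs}^{5/4}}{(u_{\rm fs}^\tau)^3}>0 .\tag{4}
$$

The subscript refers to free streaming. In the late shell, $\varepsilon_{\rm fs}\sim\tau^{-4}$ and $u_{\rm fs}^\tau\sim\tau$, so $\mathcal N$ converges like $\int d\tau/\tau^3$. The leading term (4) does not depend on $\phi$.

The particle is later found at $r\simeq\sqrt{\tau^2+\xi^2}-\xi$. Hence $\xi=(\tau^2-r^2)/2r$, and its radial velocity is $\tanh\kappa$ with $e^\kappa=(\tau+r)/(\tau-r)$. The scattered particles thus form two cold streams, which move along $\pm z$ in the frame of radial rapidity $\kappa$. Equating $\tau r\,\varepsilon_{\rm sc}\sinh\kappa\cosh\kappa$ with $|d\xi/dr|$ times (4) gives their rest-frame energy density,

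$$
\varepsilon_{\rm sc}=\frac{\hat\gamma\,\mathcal N}{\tau^2(\tau^2-r^2)^2}.\tag{5}
$$

For these streams, $Q_2=\varepsilon_{\rm sc}^{5/4}e^{2i\theta}q(\kappa)$. The loss term contributes $-\sinh\kappa$ to $q$. Expanding the gain term in $\tanh\kappa$ and integrating term by term gives $\frac{9\pi}{32}\tanh^2\!\kappa\,\cosh^{-3}\!\kappa\;{}_2F_1(\frac52,\frac52;3;\tanh^2\kappa)$. Euler's transformation then yields

$$
q(\kappa)=-\sinh\kappa\left[1-\tanh\kappa\,\frac{{}_2F_1(\frac12,\frac12;3;\tanh^2\kappa)}{{}_2F_1(\frac12,\frac12;3;1)}\right]<0 .\tag{6}
$$

The sign follows because the hypergeometric series has positive coefficients.

The hollow begins where $F_0$ falls below $\hat\gamma F_1$. To first order in $\epsilon_2$, the exponent of $F_0$ there is $-w^2(1+\epsilon_2\cos2\theta)$. With $\Lambda=\ln(1/\hat\gamma)$, the boundary is therefore

$$
w_*(\theta)=\sqrt\Lambda\,\big(1-\tfrac12\epsilon_2\cos2\theta\big),\tag{7}
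$$

up to relative corrections $O(\ln\Lambda/\Lambda)$.

Now insert (5) into (3), using $d\tau\,dr=\frac12we^\kappa\,dw\,d\kappa$. The $w$-integral is

$$
\int_{w_*}^\infty w^{-9/2}dw=\tfrac27\Lambda^{-7/4}\big(1+\tfrac74\epsilon_2\cos2\theta\big).
$$

Integrating over $\theta$ and dividing by $V_0=\pi+O(\hat\gamma)$, we find

$$
\boxed{\;\frac{v_2}{\epsilon_2}=0.212\,\hat\gamma+c_2\hat\gamma^2+c_*\frac{\hat\gamma^{9/4}}{\Lambda^{7/4}}\Big[1+O(\Lambda^{-1/4})\Big]\;}\tag{8}
$$

Here $c_2$ is the finite double-hit coefficient, and

$$
c_*=\frac{\mathcal N^{5/4}}4\int_0^\infty d\kappa\;e^{-7\kappa/4}\,\frac{\sinh(\kappa/2)}{\cosh^{3/2}(\kappa/2)}\,q(\kappa)<0 .
$$

It remains to justify the error in (8), which comes from the layer around $w_*$. By momentum conservation, we may subtract $v_x+2iv_y$ from the weight $v_\perp e^{2i\phi}$ in (3), where the $x$-axis points along the local flow. The difference is bounded by a constant times $1-v_x\le2e^{-\kappa_u}(-u\cdot v)$, with $\kappa_u$ the flow rapidity. Thus $|Q_2|\lesssim\varepsilon^{5/4}e^{-\kappa_u}$.

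In the frame of the cold streams, the unscattered particles form a beam of energy density $\mathcal B\propto e^{-w^2}$ and opening angle $\zeta\sim1/w$. Diagonalizing $T^{\mu\nu}$ gives two regimes:

- For $\mathcal B\gg\varepsilon_{\rm sc}\zeta^{-4}$, one has $\varepsilon\sim\mathcal B\zeta^2$ and $e^{\kappa_u-\kappa}\sim1/\zeta$. The Taylor expansion holds, with parameter $\varepsilon_{\rm sc}/(\mathcal B\zeta^4)$.
- For $\varepsilon_{\rm sc}\ll\mathcal B\ll\varepsilon_{\rm sc}\zeta^{-4}$, one has $\varepsilon\sim(\mathcal B\varepsilon_{\rm sc})^{1/2}$ and $e^{\kappa_u-\kappa}\sim(\mathcal B/\varepsilon_{\rm sc})^{1/4}$. Then $|Q_2|\lesssim e^{-\kappa}\mathcal B^{3/8}\varepsilon_{\rm sc}^{7/8}$.

Everything omitted from (8) near $w_*$, including the tails of the first two Taylor terms, is largest at $\mathcal B\sim\varepsilon_{\rm sc}\zeta^{-4}$. There it is of size $e^{-\kappa}\varepsilon_{\rm sc}^{5/4}w_*^{3/2}$, and it decays on both sides over a distance $1/w_*$. The hollow contributes $e^{-\kappa}\varepsilon_{\rm sc}^{5/4}$ over a distance $w_*$. The ratio is $w_*^{-1/2}\sim\Lambda^{-1/4}$, as stated.

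Consequently, $v_2/\epsilon_2$ has no third derivative at $\hat\gamma=0$, and the curve of Ref. [1] is not the sum of a power series. The new term does not affect the single-hit slope. Its significance is that it limits any expansion in the number of collisions.

**Matching kinetic theory to fluid dynamics: the opaque end.** We first express the observable so that no freeze-out prescription is needed. The metric $ds^2/\tau^2$ is that of $dS_3\times\mathbb R$ [10]:

$$
d\hat s^2=-d\rho^2+\cosh^2\!\rho\,(d\chi^2+\sin^2\!\chi\,d\theta^2)+d\eta_s^2,
$$

$$
\sinh\rho=\frac{\tau^2-r^2-1}{2\tau},\qquad \tan\chi=\frac{2r}{1+\tau^2-r^2}.
$$

The stress tensor in this frame is $\hat T_{\mu\nu}=\tau^2T_{\mu\nu}$. At late times, all particles move radially with $v_z\to0$. The limit $\tau\to\infty$ at fixed $w$ is the null line $\sinh\rho=\cot\chi=w$, so

$$
\frac{dE_\perp}{d\eta_s\,d\theta}=\int_{-\infty}^\infty dw\;\hat T_{ww},\qquad
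\partial_w=\frac{\partial_\rho}{\cosh\rho}-\frac{\partial_\chi}{\cosh^2\rho}.\tag{9}
$$

This is the boost-invariant form of the energy-flow operator [14]. The line lies at finite $\rho$, so the bulk of an opaque system crosses it as a fluid.

For $\tau\ll1$, each transverse point undergoes Bjorken expansion and hydrodynamizes at $\tau_{\rm eq}=\hat\gamma^{-4/3}f^{-1/3}$. Afterwards [15],

$$
\varepsilon=\bar\varepsilon\,f^{8/9}\tau^{-4/3}\Big[1-\tfrac83k+\dots\Big],\qquad
k\equiv\frac{\eta}{sT\tau}\simeq\lambda f^{-2/9}\tau^{-2/3}.\tag{10}
$$

Here $\bar\varepsilon=C_\infty(4\pi/5\hat\gamma)^{4/9}$, with the known attractor constant $C_\infty\approx0.9$, and

$$
\lambda\equiv\frac1{5\hat\gamma\bar\varepsilon^{1/4}}=\frac{(5\hat\gamma)^{-8/9}}{C_\infty^{1/4}(4\pi)^{1/9}}\approx0.185\,\hat\gamma^{-8/9}.
$$

The early transverse flow is fixed by conservation laws [16]. Energy conservation and tracelessness give $\tau P_T=\frac12\partial_\tau(\tau^2\varepsilon)$. To first order in transverse gradients, momentum conservation then gives

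$$
\tau T^{\tau i}=-\tfrac12\tau^2\partial_i\varepsilon .\tag{11}
$$

For $\tau\gg\tau_{\rm eq}$, the fluid equations for $\varepsilon/\bar\varepsilon$ contain only the parameter $\lambda$, and we expand in it. Each order leaves two integration functions at $\tau\to0$: the coefficient of $\tau^{-4/3}$ in $\varepsilon$, and that of $\tau^0$ in $\tau T^{\tau i}$.

Both are fixed in the overlap region $\tau_{\rm eq}\ll\tau\ll1$. By dimensional analysis, a term of order $\lambda^m$ with $2j$ additional transverse gradients scales as $\tau^{-4/3+2j-2m/3}$ in $\varepsilon$. In $\tau T^{\tau i}$, it scales as $\tau^{2/3+2j-2m/3}$. It can feed the integration functions only if $m=3j$ or $m=3j+1$, respectively. Through order $\lambda^2$, only $j=0$ occurs, and (10) and (11) supply all the required data.

Fluid dynamics also fails in two other regions, but these carry little energy:

- At the Gaussian edge, matter with $f\lesssim\hat\gamma^{-4}$ never hydrodynamizes. Its share of (9) is $\hat\gamma^{-4}/\bar\varepsilon\sim\lambda^4$, up to logarithms.
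- In the late core, $\hat\varepsilon\sim w^{-8/3}$. The Knudsen number grows as $\lambda w^{2/3}$ while $\hat T_{ww}\sim w^{-14/3}$, so the region $w\gtrsim\lambda^{-3/2}$ has a share $\lambda^{11/2}$.

Provided that the ideal flow stays smooth, we conclude that

$$
\boxed{\;v_n=v_n^{\rm ideal}[f^{8/9}]+\lambda\,v_n^{(1)}+O(\lambda^2)\;}\tag{12}
$$

where $v_n^{(1)}$ is the first-order Navier–Stokes correction with the data (10) and (11). The leading term is the limit identified in Refs. [5,6]. The correction falls as $\hat\gamma^{-8/9}$, and the pre-equilibrium stage enters it only through $C_\infty$.

For the profile (2), $f^{8/9}$ is $f$ dilated by $3/\sqrt8$. Ideal conformal flow is invariant under dilations, so the limit is exactly the ideal-fluid value quoted in Ref. [1]. This is special to (2) and does not hold for the deformation used in Ref. [5].

**Results from the matching: an explicit solution.** Both terms in (12) can be calculated, to linear order in $\alpha$, for

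$$
f=\frac1{(1+r^2)^3}\left[1-\alpha\Big(\frac{2r}{1+r^2}\Big)^n\cos n\theta\right].\tag{13}
$$

For $n=2$, the standard $r^2$-weighted eccentricity is $\epsilon_2=\alpha/3$.

The background $f^{8/9}$ generates Gubser flow, $\hat\varepsilon=\bar\varepsilon(2\cosh\rho)^{-8/3}$. This flow is smooth, and the $\lambda^{11/2}$ estimate applies at both ends of (9). The deformation is the spherical harmonic $Y=\sin^n\!\chi\cos n\theta$, with $\delta\varepsilon/\varepsilon=-\frac89\alpha Y$ after hydrodynamization. We abbreviate

$$
t=\tanh\rho,\quad y=1-t^2,\quad \ell=\tfrac13n(n+1),\quad h=\frac{\hat\eta}{\hat s\hat T}=h_0y^{-1/3},\quad h_0=2^{2/3}\lambda .
$$

Decompose the perturbation as $\delta\hat T^{\rho\rho}=EY$, $\delta\hat T^\rho{}_i=g\,\partial_iY$ and $\delta\hat T_{ij}=PY\hat g_{ij}+\Pi Y_{ij}$. Here $Y_{ij}$ is the traceless second derivative of $Y$ on the unit sphere. Energy and momentum conservation read

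$$
\partial_\rho E+2t(E+P)=3\ell yg,\qquad \partial_\rho g+2tg+P=(\tfrac32\ell-1)\,y\Pi .\tag{14}
$$

On the line (9), $\sin\chi=\sqrt y$ and $\cos\chi=t$. The coefficient of $\cos n\theta$ in the energy flow is therefore

$$
\int d\rho\;y^{(n+1)/2}\Big[E+P+2ntg+n(n-1)\big(t^2+\tfrac12y\big)\Pi\Big].\tag{15}
$$

As a check, free streaming with $n=2$ has $(E,P,g,\Pi)\propto y^{3/2}\big(\frac{3t^2-1}2,\frac{3t^2-1}4,\frac t2,\frac18\big)$. Then (15) is proportional to $\int_{-1}^1y^2(7t^2-1)\,dt=0$, as it must be.

To first order in $h$, the constitutive relation $\pi^{\mu\nu}=-2\eta\sigma^{\mu\nu}$ with $\eta\propto\varepsilon^{3/4}$ gives

$$
P=\tfrac13E-\tfrac23htE+\ell hyg,\qquad \Pi=-2hg .
$$

Set $E=4y^{4/3}\delta$ and $g=\frac43y^{4/3}\nu$, and let a dot denote $d/dt$. Then (14) becomes

$$
\begin{aligned}
y\dot\delta-\ell y\nu&=h\big[\tfrac43t^2\delta-\tfrac23\ell ty\nu\big],\\
y\dot\nu-\tfrac23t\nu+\delta&=h\big[2t\delta-(4\ell-2)y\nu\big].
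\end{aligned}\tag{16}
$$

Two conditions at $t\to-1$ implement the matching. Condition (10) fixes the constant term of $\delta$, which we normalize to one. Condition (11) becomes $\nu+\frac32\delta\to0$. Indeed, (14) implies $\partial_\rho[(g+E/2)/y]=O(E)$, and the initial state has no transverse flow.

For $h=0$, one has $\nu=\dot\delta/\ell$, and two solutions for $\delta$ are [10]

$$
D={}_2F_1\big(a_+,a_-;\tfrac13;\tfrac{1+t}2\big),\qquad
\tilde D=y^{2/3}\,{}_2F_1\big(1-a_+,1-a_-;\tfrac53;\tfrac{1+t}2\big),
$$

where $a_\pm=(-1\pm\sqrt{1+36\ell})/6$. Write $N=\dot D/\ell$ and $\tilde N=\dot{\tilde D}/\ell$.

The key observation is that (16) can be integrated explicitly at first order in $h$:

$$
\begin{aligned}
\delta&=(1-\Phi)D+h\,(2tD+4\ell yN)+h_0\mu\tilde D,\\
\nu&=(1-\Phi)N+h\,(2/\ell-6)D+h_0\mu\tilde N,
\end{aligned}\tag{17}
$$

with $\Phi=2\ell\int_{-1}^th\,dt$ and $\mu=\frac34(9\ell-2)$.

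To verify this, use $y\dot N=\frac23tN-D$ and $y\dot h=\frac23th$. In the first line of (16), the terms $hyD$ have total coefficient $(2-4\ell)-2\ell+(6\ell-2)=0$, and the remaining terms reproduce the right-hand side. The left-hand side of the second line becomes $h[2tD+(2-6\ell-2\ell+4\ell)yN]$, as required.

As $t\to-1$, we have $D\to1$, $N\to-\frac32$ and $\tilde N\simeq4y^{-1/3}/(3\ell)$. The corrections in (17) therefore approach $-2h$ and $3h$, which confirms the value of $\mu$.

Inserting (17) into (15), and restoring the amplitude $-\frac29\alpha$ of $\delta$, gives $v_n=-\alpha W/(9B)$. Here, with $\sigma=(n+1)/2$ and all $t$-integrals over $[-1,1]$,

$$
W=\int dt\,y^{\sigma+1/3}\Big\{4\delta+2nt\nu+h\big[-2t\delta+\ell y\nu-n(n-1)(1+t^2)\nu\big]\Big\},\tag{18}
$$

and $B$ is the corresponding background integral.

The viscous background is $\hat\varepsilon\propto y^{4/3}[1+\frac{16}9\int_{-1}^tdt\,ht^2/y]$. Condition (10) instructs us to take the finite part at the lower limit. Terms odd in $t$ do not contribute to (9), and the finite part of $\int t^2y^{-4/3}dt$ is $-\frac32\beta$. Hence

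$$
B=\frac{\sqrt\pi\,\Gamma(\frac{11}6)}{\Gamma(\frac73)}\Big[1-\tfrac43\beta h_0\Big],\qquad
\beta\equiv\int\frac{dt}{y^{1/3}}=\frac{\sqrt\pi\,\Gamma(\frac23)}{\Gamma(\frac76)} .\tag{19}
$$

To evaluate $W$, we integrate $\frac{d}{dt}(y^{\sigma+4/3}N)$. This gives $(n+3)\int y^{\sigma+1/3}tN=-\int y^{\sigma+1/3}D$, and the same relation holds for $\tilde D,\tilde N$.

The even parts of $D$ and $\tilde D$ are proportional to ${}_2F_1(\frac{a_+}2,\frac{a_-}2;\frac12;t^2)$. That of $N$ is proportional to ${}_2F_1(\frac{1+a_+}2,\frac{1+a_-}2;\frac12;t^2)$. Gauss's two summation theorems give their moments and normalizations:

$$
\int dt\,y^m\,{}_2F_1(p,p';\tfrac12;t^2)=\frac{\sqrt\pi\,\Gamma(m+1)\Gamma(m+\frac32-p-p')}{\Gamma(m+\frac32-p)\Gamma(m+\frac32-p')},\tag{20}
$$

$$
D(0)=\frac{\sqrt\pi\,\Gamma(\frac13)}{\prod_\pm\Gamma(\frac{1+a_\pm}2)},\quad
N(0)=-\frac{\sqrt\pi\,\Gamma(\frac13)}{2\prod_\pm\Gamma(1+\frac{a_\pm}2)},\quad
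\tilde D(0)=\frac{\sqrt\pi\,\Gamma(\frac53)}{\prod_\pm\Gamma(1-\frac{a_\pm}2)} .\tag{21}
$$

The ideal part of (18) is thus $W_0=\frac{2(n+6)}{n+3}\int y^{\sigma+1/3}D\,dt$. Writing $v_n/\alpha=K_n[1-d_n\lambda+O(\lambda^2)]$, we obtain the opaque limit for every harmonic:

$$
\boxed{\;K_n=-\frac{2(n+6)}{9(n+3)}\,
\frac{\sqrt\pi\,\Gamma(\frac13)\Gamma(\frac73)\,\Gamma(\frac n2+\frac{11}6)\,\Gamma(\frac n2+\frac52)}
{\Gamma(\frac{11}6)\prod_\pm\Gamma(\frac{1+a_\pm}2)\,\Gamma(\frac n2+\frac73-\frac{a_\pm}2)}\;}\tag{22}
$$

Its sign changes whenever $a_-$ passes through a negative odd integer. The response is positive for $n=2,3,4$ and negative for $n=5,6,7$.

At first order, the part of $\Phi$ that is even in $t$ equals $\ell\beta h_0$ and rescales $W_0$. The $\tilde D$ term rescales it by $h_0\mu\tilde D(0)/D(0)$. Let $h_0X$ collect the terms with an explicit factor $h$, and let $h_0Z$ be the contribution of the odd part of $\Phi$. Then

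$$
\boxed{\;d_n=2^{2/3}\left[\big(\ell-\tfrac43\big)\beta-\mu\,\frac{\tilde D(0)}{D(0)}-\frac{X+Z}{W_0}\right]\;}\tag{23}
$$

with

$$
X=\Big[\frac{\ell(6-12n)+4n}{n+3}+17\ell+n(n-1)\Big]M_{\sigma+1}-2n(n-1)M_\sigma,
$$

$$
Z=-2\ell\int dt\,y^{\sigma+1/3}\,\psi\,(4D+2ntN),\qquad \psi=\int_0^t\frac{dt}{y^{1/3}} .
$$

Here $M_m=\int y^mN\,dt$ is given by (20) and (21), and we used $\int y^\sigma tD\,dt=\ell M_{\sigma+1}/(n+3)$.

Momentum conservation tests this calculation, since it requires $v_1=0$ at every order. For $n=1$, one has $D=-t$, $N=-\frac32$ and $W_0=0$. The three remaining contributions to $W/h_0$ are $X=-\frac{272}{15}$, $Z=\frac{32}{15}$, and $16$ from the $\tilde D$ term. They cancel exactly.

For $n=2$, we have $a_\pm=(-1\pm\sqrt{73})/6$ and $\mu=12$. The Gamma functions give:

| $D(0)$ | $N(0)$ | $\tilde D(0)$ | $\beta$ | $W_0$ | $X$ |
|---|---|---|---|---|---|
| $-1.1553$ | $-0.5907$ | $0.7184$ | $2.5871$ | $-3.4266$ | $-13.449$ |

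The remaining integral is $Z=-16N(0)\sum_m(2m+3)\,o_mI_m$. The $o_m$ are the Taylor coefficients of ${}_2F_1(\frac{1+a_+}2,\frac{1+a_-}2;\frac32;\cdot)$, and $I_m=\int y^{11/6}\psi\,t^{2m+1}dt$. Integration by parts gives

$$
\big(m+\tfrac{17}6\big)I_m=mI_{m-1}+\frac{\Gamma(m+\frac12)\Gamma(\frac72)}{2\,\Gamma(m+4)} .
$$

The series is $0.5198-0.0680-0.0136-0.0050-0.0023-\dots=0.427$, with terms falling as $m^{-7/2}$. Thus $Z=4.04$, $K_2=0.2719$ and $d_2=10.2$. Using $\epsilon_2=\alpha/3$,

$$
\boxed{\;\frac{v_2}{\epsilon_2}=0.816\,\big[1-10.2\,\lambda+O(\lambda^2)\big]\approx0.816\,\big[1-1.9\,\hat\gamma^{-8/9}\big]\;}\tag{24}
$$

Only the last form uses the numerical value of $C_\infty$. The first-order correction is still about ten percent at $\hat\gamma=27$, so the plateau is approached slowly, as Ref. [1] observed for the Gaussian.

**Results from the matching: hybrid simulations.** Suppose that kinetic theory is replaced by Israel–Stewart theory at a time $\tau_s\ll1$, when $k=k_s\ll1$. In Bjorken flow, the stress $\pi=\varepsilon/3-P_L$ obeys

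$$
\tau_\pi\Big(\partial_\tau\pi+\frac{b\,\pi}{\tau}\Big)=-\pi+\frac{4\eta}{3\tau},\qquad \tau_\pi=5k\tau .
$$

The fluid equations of Ref. [1] have $b=\frac43$. To second order in gradients, the kinetic theory has $b=\frac{38}{21}$ [17]. Iterating the equation gives

$$
\frac{d\ln(\tau^{4/3}\varepsilon)}{d\ln\tau}=\frac\pi\varepsilon=\frac{16}9k+\frac{80}9(2-b)k^2+\dots
$$

The two theories differ by $\frac{800}{189}k^2$, and $\int_{\tau_s}^\infty k^2\,d\ln\tau=\frac34k_s^2$. The transient after the switch contributes only at $O(k_s^3)$, and (11) holds in both theories. The hybrid therefore obeys (12) with

$$
f^{8/9}\;\longrightarrow\;f^{8/9}\Big[1+\tfrac{200}{63}\,k_s^2(\vec x)+O(k_s^3)\Big].\tag{25}
$$

If $\tau_s$ is prescribed independently of $f$, then $k_s^2\propto f^{-4/9}$ distorts the profile. For (13), with the switch at constant $\rho$, this changes $v_n$ by the fraction $-\frac{100}{63}k_s^2$.

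For a switch at constant $\tau_s$, the error in $v_n$ is likewise of order $\lambda^2\tau_s^{-4/3}$, unless the response to that distortion happens to vanish. The viscous signal is of order $\lambda$. The relative error in the extracted $\eta/s$ thus scales as $\hat\gamma^{-8/9}(\tau_s/R)^{-4/3}$, and it tends to zero only for

$$
\tau_s\gg R\,\hat\gamma^{-2/3}.
$$

The choice $\tau_s\sim R/\hat\gamma$, inferred in Ref. [1] from moderate opacities, gives an error that grows as $\hat\gamma^{4/9}$.

This error can be avoided by switching on a surface of constant *local* $k_s$. The factor in (25) is then uniform and drops out of the ideal response. It only rescales $\bar\varepsilon$, and hence $\lambda\propto\bar\varepsilon^{-1/4}$. Since $\lambda\propto(\eta/s)^{8/9}$, the remaining relative error in $\eta/s$ is $\frac{25}{28}k_s^2$, up to corrections $O(k_s^3,\lambda)$. It does not grow with opacity.

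**In summary**, both ends of the opacity dependence of elliptic flow are governed by fractional powers. In dilute Gaussian systems, rescattering inside the hollow fireball ends the opacity expansion after the double-hit term. In opaque systems, the expansion parameter is $\hat\gamma^{-8/9}$. For a deformed Gubser profile, the limit and its first correction are explicit for all harmonics, with longitudinal expansion and pre-equilibrium cooling included.

We have not evaluated the Gaussian coefficients $c_2$ and $v_2^{(1)}$, and opacities of order one still require a numerical solution. Equations (22)–(24) provide a benchmark for such solutions, and Eq. (25) indicates where hybrid simulations should switch to fluid dynamics.
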